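\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rank}{rank}

\title{Exact I/O Exponents for the Hourglass Pattern\\and the Limits of Polyhedral Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The I/O complexity of a program is the least amount of data that a valid schedule must move through a fast memory of size $S$. For an affine loop nest without dependencies, its exponent in $S$ is computable and is attained by tiling. We show that a single hourglass dependency, a repeated reduction and broadcast, destroys both properties.

We first characterize the exact exponent of hourglass kernels with arbitrary affine accesses, with matching lower and upper bounds for large loop bounds. We then give, for every $\eps>0$, a kernel with $n$ operations whose best schedule moves at most $n/S^{1-\eps}$ words, while every polyhedral schedule moves $\Omega(n/S^{\eps})$.

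For a simple family of three-deep loop nests, the absence of polynomial data reuse is equivalent to the arithmetic Kakeya conjecture. Finally, it is undecidable whether the lower bound $n/\sqrt S$ is tight for a given kernel. Hence no tool can derive the tight I/O exponent of every affine program.
\end{abstract}

\section{Introduction}

Two schedules of the same program can move very different amounts of data. This has led to two lines of work. The first proves lower bounds that hold for all schedules~\cite{HK}, and has been automated in tools such as IOLB~\cite{IOLB}. The second searches for good schedules by affine transformations and tiling~\cite{IT,IOOpt}. One would like them to meet: given an affine program, a tool should return a lower bound and a tiled schedule of the same order.

They do meet when the iterations may run in any order. Christ et al.~\cite{CDKSY} showed that a Brascamp-Lieb inequality gives a lower bound with a computable exponent. Demmel and Rusciano~\cite{DR} showed that a tiling by parallelepipeds attains it. Both results set dependencies aside.

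Eyraud-Dubois, Iooss, Langou and Rastello~\cite{hourglass} showed that dependencies can change the exponent. They isolated the \emph{hourglass pattern}, and used it to obtain tight bounds for Gram-Schmidt and Householder QR. Their work raises three questions. What is the I/O complexity of this pattern for arbitrary accesses? Does tiling always attain it? Can a tool compute it?

\paragraph{Contributions} We answer these questions for \emph{hourglass kernels}. These are rectangular, branch-free nests of $d$ loops of length $N$, with one reduction, one broadcast and arbitrary affine reads. Throughout, $N$ is large compared to $S$.
\begin{itemize}
\item \emph{The exact exponent.} The I/O complexity of a kernel is $N^d/S^{\tau-1+o(1)}$, where $\tau$ is a Brascamp-Lieb exponent under one functional dependency (Theorem~\ref{thm:main}). The lower bound allows recomputation. The matching schedule skews the loops by a non-affine function.
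\item \emph{Tiling can miss almost all the reuse.} For every $\eps>0$, there is a kernel with a schedule of cost $N^d/S^{1-\eps}$ on which every polyhedral schedule costs $\Omega(N^d/S^\eps)$ (Theorems~\ref{thm:poly} and~\ref{thm:gap}). A polynomial gap already appears with three loops and three reads.
\item \emph{Tight bounds are as hard as Kakeya.} For the kernels that read $m$ rows in arithmetic progression, the reuse exponent tends to $0$ with $m$ if and only if the arithmetic Kakeya conjecture holds (Theorem~\ref{thm:kakeya}).
\item \emph{Tight bounds cannot be automated.} It is undecidable whether $\tau=3/2$ (Theorem~\ref{thm:undec}).
\end{itemize}
Hourglass kernels are affine programs, so the last three results apply to any method intended for all affine programs. Figure~\ref{fig:summary} summarizes the bounds.

\paragraph{Outline} Section~\ref{sec:background} fixes the model and recalls some facts on sums of sets. Section~\ref{sec:kernels} defines hourglass kernels, and Section~\ref{sec:lower} derives their exponent. Section~\ref{sec:bounds} applies it to explicit kernels. Section~\ref{sec:poly} proves the lower bound for polyhedral schedules, and Section~\ref{sec:undec} proves undecidability. Section~\ref{sec:related} discusses related work. Appendix~\ref{sec:upper} contains the schedules that give the upper bounds.

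\section{Background - I/O complexity and sums of sets}
\label{sec:background}

\paragraph{Memory model} We use the red-blue pebble game~\cite{HK} on the computational directed acyclic graph (CDAG) of a program. A red pebble marks a value in fast memory, and a blue pebble a value in slow memory. The inputs start blue and the outputs must end blue. A \emph{load} adds a red pebble to a blue node, and a \emph{store} adds a blue pebble to a red node. A non-input node can be \emph{computed}, which makes it red, when all its predecessors are red. Pebbles can be removed, and at most $S$ are red at any time. The cost of a schedule is its number of loads and stores.

Our lower bounds count only loads and allow recomputation. Our schedules never recompute. The results therefore also hold in the red-white game used in~\cite{IOLB,hourglass}.

\paragraph{Notation} We write $[N]=\{0,\dots,N-1\}$. Implied constants depend only on the kernel, unless stated otherwise. For $X,Y\subset\Z^d$, we write $X+Y=\{x+y: x\in X,\ y\in Y\}$, and $hX=X+\dots+X$ with $h$ summands. For a map $\phi$, let $\fib_\phi(Y)$ be the largest number of points of $Y$ that have the same image.

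\begin{lemma}[Images and fibers]\label{lem:count}
If $X,Y\subset\Z^d$ are finite and non-empty and $\phi$ is linear, then $|\phi(X)|\cdot\fib_\phi(Y)\le|X+Y|$.
\end{lemma}
\begin{proof}
Take a largest fiber $Y'\subset Y$, and one point $x\in X$ above each value of $\phi(X)$. The sets $x+Y'$ have different images, so they are disjoint.
\end{proof}

\paragraph{Digit powers} Any finite $E\subset\Z^d$ can be translated into a cube $[B]^d$. Its $t$-th \emph{digit power} is then
\[
E^{\langle t\rangle}=\Big\{\sum_{s<t}B^s x_s : x_0,\dots,x_{t-1}\in E\Big\}\subset[B^t]^d .
\]
Base-$B$ expansions are unique, so $|E^{\langle t\rangle}|=|E|^t$. For every linear $\phi$, we have $|\phi(E^{\langle t\rangle})|\le|\phi(E)|^t$.

\paragraph{Sets with few sums} Section~\ref{sec:undec} uses the following standard combination of the Balog-Szemer\'edi-Gowers theorem and the Pl\"unnecke-Ruzsa inequality.

\begin{theorem}[{\cite[Theorem 2.29 and Corollary 6.29]{TV}}]\label{thm:bsg}
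There is an absolute constant $\kappa$ with the following property. Let $A_1,A_2\subset\Z^d$ have at most $n$ elements each, and let $K\ge2$. Suppose that some set of at least $n^2/K$ pairs in $A_1\times A_2$ has at most $n$ distinct sums. Then some $A\subset A_1$ satisfies $|A|\ge n/K^\kappa$ and $|h(A-A)|\le K^{\kappa h}n$ for all $h\ge1$.
\end{theorem}

\section{Hourglass kernels}
\label{sec:kernels}

\subsection{Intuition}

Our running example is the nest of Figure~\ref{fig:example}. It keeps one weight $w[j]$ for each lag $j$. At time $k$, it updates this weight from a reduction over the rows $k$, $k+j$ and $k+2j$ of an input array. This is the shape of a gradient step for a predictor of the middle row from the two outer ones.

\begin{figure}[ht]
\begin{verbatim}
    for (k = 0; k < N; k++)
      for (j = 0; j < N; j++) {
        sum = 0;
        for (i = 0; i < N; i++)
          sum += F(w[j], A[k][i], A[k+j][i], A[k+2*j][i]);
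        w[j] = G(w[j], sum);
      }
\end{verbatim}
\caption{The running example. The sum is reduced along $i$, and the new weight is broadcast along $i$ at the next value of $k$.}
\label{fig:example}
\end{figure}

We call the operations with a given $j$ a \emph{column}. A column must finish a reduction before it starts the next one. When $N\gg S$, a tile cannot contain a whole reduction, so it sees each column at essentially one time $k$. This is the flatness observed in~\cite{hourglass}.

However, different columns can be seen at different times, and the choice of these times matters. Consider the six pairs
\begin{equation}\label{eq:six}
(k,j)\in\{(0,1),\ (0,3),\ (2,-1),\ (2,2),\ (6,-3),\ (6,-2)\},
\end{equation}
which come from an example in~\cite{KT99}. They lie in six different columns, yet each of $k$, $k+j$ and $k+2j$ takes only three values. In the $t$-th digit power, $6^t$ columns share $3^t$ rows per access. With $6^t\approx S$, each loaded value is used about $2^t\approx S^{0.386}$ times. We will prove that no polyhedral schedule achieves a reuse above $O(S^{1/3})$.

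\subsection{Hourglass kernels - formal definition}

\paragraph{The program} An \emph{hourglass kernel} has temporal indices $k\in[N]^a$, neutral indices $j\in[N]^b$ and reduction indices $i\in[N]^c$, where $a,b,c\ge1$. We set $d=a+b+c$. For each $k$ in lexicographic order, and for each $j$, the kernel performs
\[
w[j]\leftarrow G\Big(w[j],\ \sum_{i\in[N]^c}F\big(w[j],A_1[\phi_1(k,j,i)],\dots,A_m[\phi_m(k,j,i)]\big)\Big).
\]
The $A_r$ are input arrays, not necessarily distinct. The $\phi_r$ are integer linear maps; constant offsets would change none of the counts below. We assume that the accesses determine $i$ once $k$ and $j$ are fixed. In particular, each reduction reads at least $N$ distinct cells.

\paragraph{The CDAG} Each evaluation of $F$ is a node, called the \emph{term} $(k,j,i)$. Its predecessors are $m$ input cells and the current value of $w[j]$. A binary tree of additions sums the terms of each reduction, and one more node applies $G$. The initial weights are inputs and the final weights are outputs.

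A schedule may choose the addition trees freely. We write $Q$ for the least cost of a schedule, and assume $S\ge m+4$.

\paragraph{The exponent} Let $\pi$ be the projection onto $j$. A finite set $E\subset\Z^d$ is \emph{flat} if any two of its points with the same $j$ have the same $k$. We define its \emph{footprint} $\|E\|$, and the \emph{exponent} $\tau$ of the kernel, by
\[
\|E\|=\max\big(|\pi(E)|,|\phi_1(E)|,\dots,|\phi_m(E)|\big),
\qquad
\tau=\sup_{E\text{ flat},\ |E|\ge2}\frac{\log|E|}{\log\|E\|}.
\]
A point of a flat set is determined by its images under $\pi,\phi_1,\dots,\phi_m$. Hence $1\le\tau\le m+1$. Without the flatness condition, the supremum would be the Brascamp-Lieb exponent of~\cite{CDKSY}.

Digit powers of flat sets are flat. Indeed, $j$ determines its own digits, and these determine the digits of $k$.

\paragraph{Examples} Suppose that each $\phi_r$ simply selects some of the loop indices. Replacing $k$ by $0$ is injective on a flat set and enlarges none of its images. So $\tau$ is the Brascamp-Lieb exponent of the loops $(j,i)$ alone, and is given by a linear program. If one access is $A[i][j]$, as in Gram-Schmidt, then $\tau=1$. The new phenomena of this paper come from subscripts that combine several indices.

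\section{Lower bound proof using flat sets}
\label{sec:lower}

We fix a schedule and assume $N>2S$. We cut the schedule just after every $S$-th load, which divides it into \emph{segments}.

\subsection{Part 1 - Structure of a segment}

\begin{lemma}[Terms of a segment]\label{lem:segment}
Let $V$ be the set of terms that are computed for the first time in a given segment. Then $\|V\|\le2S$, and for each $j$, at most two values of $k$ occur in $V$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of nodes that are red when the segment starts or are loaded during it. Then $|Z|\le2S$. Inputs cannot be computed, so every cell read by a term of $V$ belongs to $Z$. Thus $|\phi_r(V)|\le2S$ for all $r$.

Let $j\in\pi(V)$, and consider the earliest computation of a node of column $j$ in the segment. That node has a predecessor in column $j$: a term, a partial sum or a value of $w[j]$. This predecessor is red and has not yet been computed in the segment, so it belongs to $Z$. Columns are disjoint, so $|\pi(V)|\le2S$.

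Finally, suppose that three times $k<k'<k''$ occur in $V$ with the same $j$. Every term $(k',j,\cdot)$ is a descendant of the terms $(k,j,\cdot)$ and an ancestor of the terms $(k'',j,\cdot)$. A node is first computed after all its ancestors. So all the terms $(k',j,\cdot)$ belong to $V$. They read at least $N>2S$ distinct cells, all in $Z$, which is impossible.
\end{proof}

\subsection{Part 2 - From segments to the exponent}

Let $L$ be the number of loads. Since $L\ge N>S$, there are at most $L/S+1\le2L/S$ segments. Each of the $N^d$ terms is first computed in one of them. Therefore
\begin{equation}\label{eq:segments}
L\ \ge\ \frac{S\,N^d}{2\max|V|},
\end{equation}
where the maximum is taken over the segments.

\begin{theorem}[I/O complexity of hourglass kernels]\label{thm:main}
Consider an hourglass kernel with exponent $\tau$.
\begin{enumerate}
\item If $N>2S$, then $Q\ge N^d/(2^{\tau+2}S^{\tau-1})$.
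\item For every $\eps>0$, there is a constant $C$ such that $Q\le N^d/S^{\tau-1-\eps}$ whenever $S\ge C$ and $N\ge S^C$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:segment}, $V$ is the union of two flat sets of footprint at most $2S$. The first keeps the earlier time of each column, and the second the later one. Hence $|V|\le2(2S)^\tau$, and~\eqref{eq:segments} gives the first claim. The second claim is proved in Appendix~\ref{sec:upper-general}.
\end{proof}

We abbreviate this result as $Q=N^d/S^{\tau-1+o(1)}$, and call $\tau-1$ the \emph{reuse exponent}.

\subsection{Part 3 - Kernels that reduce along rows}

A \emph{row kernel} has $c=1$ and accesses of the form $A_r[\psi_r(k,j)][i]$. We call a finite set $Y\subset\Z^{a+b}$ flat if $\pi$ is injective on it, and we set
\[
\nu(Y)=\max_r|\psi_r(Y)|,\qquad
\theta=\inf_{Y\text{ flat},\ |Y|\ge2}\frac{\log\nu(Y)}{\log|Y|}\ \in[0,1].
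\]

\begin{lemma}[Exponent of a row kernel]\label{lem:row}
A row kernel has $\tau=2-\theta$, so its reuse exponent is $1-\theta$.
\end{lemma}
\begin{proof}
Let $E$ be flat, and let $E_i\subset\Z^{a+b}$ be its non-empty slices along $i$. Each $E_i$ is flat, so $|E_i|\le\|E\|$ and $|E_i|^\theta\le\nu(E_i)$. Thus
\[
|E|\le\|E\|^{1-\theta}\sum_i\sum_r|\psi_r(E_i)|=\|E\|^{1-\theta}\sum_r|\phi_r(E)|\le m\|E\|^{2-\theta}.
\]
Apply this to $E^{\langle t\rangle}$, take $t$-th roots and let $t\to\infty$. The factor $m$ disappears, so $\tau\le2-\theta$.

Conversely, let $Y$ be flat with $|Y|\ge2$. Set $L_t=\lfloor(|Y|/\nu(Y))^t\rfloor$. The flat set $Y^{\langle t\rangle}\times[L_t]$ has footprint $|Y|^t$ and at least $|Y|^{2t}/(2\nu(Y)^t)$ points. Letting $t\to\infty$ gives $\tau\ge2-\log\nu(Y)/\log|Y|$.
\end{proof}

All the kernels in the rest of the paper are row kernels. For them, our schedules add the terms of each sum in the original order. The results thus also hold when each reduction is a fixed chain, as in~\cite{hourglass}.

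\paragraph{Running example} Any two of the three accesses determine $(k,j)$. So $|Y|\le\nu(Y)^2$ and $\theta\ge1/2$, which gives the familiar bound $\Omega(N^3/\sqrt S)$. The set~\eqref{eq:six} gives $\theta\le\log3/\log6<0.614$. The next section shows that neither estimate is tight.

\section{New bounds - polynomial kernels}
\label{sec:bounds}

Let $p\ge2$, and let $R$ be a set of $m\ge p$ non-negative integers. The \emph{polynomial kernel} $\mathcal P(p,R)$ is the following row kernel, with $a=p-1$, $b=1$ and $d=p+1$. We identify its indices $(k,j)$ with the polynomial
\[
x(z)=k_0+k_1z+\dots+k_{p-2}z^{p-2}+jz^{p-1}.
\]
For each $r\in R$, the kernel reads row $\psi_r(x)=x(r)$. The running example is $\mathcal P(2,[3])$.

\begin{figure}[ht]
\centering
\begin{tabular}{c|c|c}
Kernel & Best polyhedral schedule & Best schedule\\ \hline
$\mathcal P(2,[3])$ & $\Theta(N^3/S^{1/3})$ & $N^3/S^{\rho_3+o(1)}$, \ $0.437<\rho_3<0.455$\\
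$\mathcal P(2,[m])$ & $\Theta(N^3/S^{1/m})$ & $N^3/S^{\rho_m+o(1)}$, \ $\rho_m=\Omega(1/\log\log m)$\\
Theorem~\ref{thm:gap} & $\Omega(N^d/S^{\eps})$ & $O(N^d/S^{1-\eps})$
\end{tabular}
\caption{Summary of the bounds. The arithmetic Kakeya conjecture is equivalent to $\rho_m\to0$.}
\label{fig:summary}
\end{figure}

\subsection{Arithmetic progressions and the Kakeya conjecture}

The kernel $\mathcal P(2,[m])$ reads the rows $k,k+j,\dots,k+(m-1)j$. Let $\rho_m$ be its reuse exponent.

Let $\mathrm{AP}_m(n)$ be the least size of a set of integers that contains $m$-term progressions with $n$ different common differences. The arithmetic Kakeya conjecture of Katz and Tao is equivalent to
\[
\lim_{m\to\infty}\ \lim_{n\to\infty}\frac{\log\mathrm{AP}_m(n)}{\log n}=1;
\]
see Conjecture~$1'$ and Section~2 of~\cite{GR}. The conjecture is open. It implies that Kakeya sets have full upper Minkowski dimension in every $\R^n$~\cite{GR}.

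\begin{theorem}[Equivalence with arithmetic Kakeya]\label{thm:kakeya}
For every $m\ge2$,
\[
\rho_m=1-\lim_{n\to\infty}\frac{\log\mathrm{AP}_m(n)}{\log n}.
\]
The arithmetic Kakeya conjecture holds if and only if, for every $\eps>0$, some kernel $\mathcal P(2,[m])$ satisfies $Q\ge N^3/(16S^\eps)$ for all $N>2S$.
\end{theorem}
\begin{proof}
A set that attains $\mathrm{AP}_m(n)$ gives $n$ pairs (first term, difference). They form a flat set $Y$ with $\nu(Y)\le\mathrm{AP}_m(n)$. Hence $\mathrm{AP}_m(n)\ge n^\theta$.

Conversely, let $Y$ be flat with $|Y|\ge2$, and let $t=\lceil\log n/\log|Y|\rceil$. Translate $Y^{\langle t\rangle}$ so that all its values of $j$ are positive. The union of its $m$ images then contains progressions with at least $n$ different differences. So $\mathrm{AP}_m(n)\le m\,\nu(Y)^t$.

The limit therefore exists and equals $\theta$, and Lemma~\ref{lem:row} gives the formula. Since $\rho_m$ is non-increasing in $m$, the conjecture says that $\inf_m\rho_m=0$. The equivalence now follows from the two parts of Theorem~\ref{thm:main}.
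\end{proof}

Green and Ruzsa~\cite[Theorem 1.2]{GR} bound the limit in the theorem by $1-\Omega(1/\log\log m)$, with an absolute constant. This gives the second line of Figure~\ref{fig:summary}.

\paragraph{Running example} With $x=k+2j$ and $y=k$, the three accesses become $x$, $y$ and $(x+y)/2$, and $j=(x-y)/2$. So $1/\theta$ is the sum-difference exponent $\mathrm{SD}(\{0,1,\infty\};-1)$. It lies between $1.77898$~\cite{Lemm} and $11/6$~\cite{KT99}, which gives $0.437<\rho_3<0.455$. Recent work narrows this interval~\cite{Far}, and any such progress transfers to the I/O complexity of Figure~\ref{fig:example}.

\subsection{The gap with polyhedral schedules}

A \emph{polyhedral schedule of size $D$} is specified by at most $2^D$ polytopes $P_\ell\subset\R^D$ and integer affine maps $g_\ell:\Z^D\to\Z^d$. The points $g_\ell(y)$, for $y\in P_\ell\cap\Z^D$, must list each term exactly once. The terms are computed for the first time in the lexicographic order of $(y,\ell)$. The coefficients are arbitrary and may depend on $N$ and $S$. Additions, spills and recomputations are unrestricted.

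This covers every schedule given by piecewise affine time stamps with integer divisions. One takes for $y$ the time stamp, followed by the original indices and one coordinate for each division. In particular, any fixed composition of interchange, skewing, index-set splitting and multi-level tiling has a size independent of $N$ and $S$. When we speak of polyhedral schedules without a size, we mean that $D$ is bounded in this way.

\begin{theorem}[Best polyhedral schedule]\label{thm:poly}
For the kernel $\mathcal P(p,R)$, let $\beta=(p-1)/m$. There is a constant $C$ such that, for $N>2S$:
\begin{enumerate}
\item every polyhedral schedule of size $D$ performs at least $N^d/(C^DS^\beta)$ loads;
\item some polyhedral schedule of size $m+p+1$ costs at most $CN^d/S^\beta$.
\end{enumerate}
\end{theorem}

The first claim is proved in Section~\ref{sec:poly}, and the second in Appendix~\ref{sec:upper-poly}. The value $\beta$ depends only on the number of accesses, while the true exponent depends on their arithmetic. This lets us separate the two.

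\begin{theorem}[Tiling can miss almost all the reuse]\label{thm:gap}
For every $\eps\in(0,1)$, there are a polynomial kernel and a constant $C$ such that, for $S\ge C$ and $N\ge S^C$:
\begin{enumerate}
\item some schedule costs at most $N^d/S^{1-\eps}$;
\item every polyhedral schedule of size $D$ costs at least $N^d/(C^DS^\eps)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $p>1/\eps$, and then $m\ge p$ with $(p-1)/m<\eps$. Theorem~\ref{thm:poly} gives the second claim for any $R$ of size $m$. It remains to find such an $R$ with $\theta<\eps$.

For a large integer $n$, let $\Lambda=\prod_{s\in[m]}(n+s)$ and $r_s=\Lambda/(n+s)$. Take $R=\{r_s:s\in[m]\}$. For $e\in[n]^p$, define
\[
x_e(z)=\sum_{t<p}e_t\,(\Lambda-nz)^t\,z^{p-1-t}.
\]
The coefficient of $z^{p-1}$ is $\sum_t e_t(-n)^t$. It determines $e$, because expansions in base $-n$ are unique. So these polynomials form a flat set $Y$ of size $n^p$.

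Since $\Lambda-nr_s=sr_s$, we have $x_e(r_s)=r_s^{p-1}\sum_te_ts^t$. This takes at most $pm^{p-1}n$ values. Therefore
\[
\theta\le\frac{\log(pm^{p-1}n)}{p\log n},
\]
which is less than $\eps$ for large $n$. Theorem~\ref{thm:main} and Lemma~\ref{lem:row} give the first claim.
\end{proof}

The reuse exponent of a row kernel is at most $1$, so this gap is essentially the largest possible for such kernels. To gain any fixed power of $S$ over $N^d/S^\eps$, a polyhedral schedule must have size $\Omega(\log S)$.

\section{Lower bound proof for polyhedral schedules}
\label{sec:poly}

A polyhedral segment consists of a bounded number of convex pieces. Convexity forces a piece to have few sums, and this rules out the behavior of the digit powers of~\eqref{eq:six}.

\subsection{Part 1 - Bound on a convex piece}

A \emph{$D$-piece} is a finite set of the form $g(P\cap\Z^D)$, where $P\subset\R^D$ is convex and $g:\Z^D\to\Z^p$ is affine. We use the kernel $\mathcal P(p,R)$, so points of $\Z^p$ are polynomials and $\pi$ is the coefficient of $z^{p-1}$. Set
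\[
h_t=\sum_{r\in R}r^t\quad(\text{with }0^0=1),\qquad q=1+\max_{t<m}h_t,\qquad K=q^D .
\]

\begin{lemma}[Size of a piece]\label{lem:piece}
Let $Y$ be a non-empty $D$-piece with $\fib_\pi(Y)\le2$. Then $|Y|^{1-\beta}\le2K^2\nu(Y)$.
\end{lemma}
\begin{proof}
\emph{A large subset with few sums.} Split $P\cap\Z^D$ into its $K$ residue classes modulo $q$. The image $X$ of one class satisfies $|X|\ge|Y|/K$. The average of any $q$ points of this class is an integer point of $P$. Since $g$ is affine, any sum of $q$ points of $X$ is $q$ times a point of $Y$. Hence
\[
|hX|\le|qX|\le|Y|\le K|X|\qquad\text{for }1\le h\le q.
\]
Also $|\pi(X)|\ge|X|/2$. Lemma~\ref{lem:count}, applied to $X$ and $hX$, then gives
\begin{equation}\label{eq:fiber}
\fib_\pi(hX)\le2K\qquad\text{for }1\le h<q .
\end{equation}

\emph{Moments.} For each $r\in R$, choose a value $c_r$ such that $X_r=\{x\in X:x(r)=c_r\}$ has at least $|X|/\nu(Y)$ points. To a tuple $(x_r)\in\prod_rX_r$, we associate its moments
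\[
\mu_t=\sum_{r\in R}r^tx_r\ \in\ h_tX,\qquad 0\le t<m .
\]
The Vandermonde matrix of $R$ is invertible, so the moments determine the tuple.

\emph{A recurrence.} Write $[z^u]\mu$ for the coefficient of $z^u$ in $\mu$. For $0\le t\le m-p$,
\[
\sum_{u<p}[z^u]\mu_{t+u}=\sum_{r\in R}r^t\sum_{u<p}r^u\,[z^u]x_r=\sum_{r\in R}r^tc_r .
\]
The right side does not depend on the tuple. The term $u=p-1$ on the left is $\pi(\mu_{t+p-1})$, which is thus determined by the earlier moments.

\emph{Counting.} Each of $\mu_0,\dots,\mu_{p-2}$ has at most $K|X|$ possible values. By~\eqref{eq:fiber}, each later moment has at most $2K$ possible values once the earlier ones are known. Therefore
\[
\big(|X|/\nu(Y)\big)^m\le\prod_r|X_r|\le(K|X|)^{p-1}(2K)^{m-p+1}\le(2K)^m|X|^{p-1}.
\]
Taking $m$-th roots gives $|X|^{1-\beta}\le2K\nu(Y)$. We conclude with $|Y|\le K|X|$.
\end{proof}

\subsection{Part 2 - Summing over the pieces}

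\begin{proof}[Proof of the first claim of Theorem~\ref{thm:poly}]
Let $V$ be as in Lemma~\ref{lem:segment}, and let $V_i\subset\Z^p$ be one of its slices along $i$. That lemma gives $\fib_\pi(V_i)\le2$ and $|V_i|\le2|\pi(V)|\le4S$.

The terms of $V$ are consecutive in the order of the schedule. So, for each $\ell$, they correspond to the integer points of $P_\ell$ in one interval of the lexicographic order. Such an interval is a union of at most $2D$ sets, each obtained by fixing some initial coordinates and restricting the next one to an interval. These sets are convex, and fixing $i$ adds one affine equation. Hence $V_i$ is a union of at most $2D\cdot2^D$ $D$-pieces.

By Lemma~\ref{lem:piece}, each piece has at most $(4S)^\beta\cdot2K^2\nu(V_i)$ points. Moreover, $\sum_i\nu(V_i)\le\sum_r|\phi_r(V)|\le2mS$. It follows that
\[
|V|\le2D\,2^D\cdot(4S)^\beta\cdot2q^{2D}\cdot2mS .
\]
Inequality~\eqref{eq:segments} concludes the proof.
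\end{proof}

\section{Undecidability of the exponent}
\label{sec:undec}

\begin{theorem}[Tightness is undecidable]\label{thm:undec}
No algorithm decides, for a given row kernel, whether $\tau=3/2$. This remains true for kernels with two neutral loops that are known to satisfy $\tau\le3/2$. Moreover, the set of row kernels with $\tau=3/2$ is not recursively enumerable.
\end{theorem}

These kernels all satisfy $Q=\Omega(N^d/\sqrt S)$. What cannot be decided is whether this bound is tight or can be improved by a power of $S$. In particular, no algorithm outputs $\tau$ in a form that can be compared with $3/2$, such as a rational number, an algebraic number or a linear program.

The proof encodes equations between matrices as array accesses. Approximate solutions give good tiles. Conversely, good tiles must behave like solutions.

\subsection{Part 1 - From equations to accesses}

Let $x_1,\dots,x_g$ be non-commuting unknowns, and let $x_0=1$. A \emph{system} $\Sigma$ is a finite set of equations $\ell\ell'=\ell''$, where $\ell,\ell',\ell''$ are integer linear combinations of $x_0,\dots,x_g$. We distinguish two kinds of systems.
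\begin{itemize}
\item $\Sigma$ is \emph{almost solvable} if, for every $\eps>0$, one can substitute rational $q\times q$ matrices for the unknowns, for some $q\ge 1$, so that each $\ell\ell'-\ell''$ has rank at most $\eps q$.
\item $\Sigma$ is \emph{contradictory} if $1$ lies in the two-sided ideal of $\Z\langle x_1,\dots,x_g\rangle$ generated by the polynomials $\ell\ell'-\ell''$.
\end{itemize}

For $\gamma=(\gamma_0,\dots,\gamma_g)\in\Z^{1+g}$, let $\ell(\gamma)$ be obtained from $\ell$ by replacing each $x_e$, including $x_0$, with $\gamma_e$.

\paragraph{The kernel} The non-reduction indices of the row kernel $\mathcal H(\Sigma)$ form two vectors $\gamma,\gamma'\in\Z^{1+g}$. The neutral indices are $j=(\gamma_0,\gamma_0')$, and the other $2g$ coordinates are temporal. The maps $\psi_r$ are
\begin{equation}\label{eq:basic}
\gamma,\qquad\gamma',\qquad\gamma+\gamma',\qquad\gamma_e-\gamma_0'\quad(1\le e\le g),
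\end{equation}
together with one map for each equation $\ell\ell'=\ell''$:
\begin{equation}\label{eq:equation}
\big(\ell'(\gamma)-\gamma_0',\ \ \ell''(\gamma)-\ell(\gamma')\big).
\end{equation}
The first two maps determine the point. So $\theta\ge1/2$, that is, $\tau\le3/2$.

\begin{lemma}[Solutions give tiles]\label{lem:complete}
If $\Sigma$ is almost solvable, then $\mathcal H(\Sigma)$ has $\theta=1/2$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and suitable $q\times q$ matrices $X_1,\dots,X_g$, with common denominator $\delta$. For a large $L$, let $Z$ be the set of vectors $\delta y$ with $y\in[L]^q$. The linear form $\lambda(z)=\sum_{s<q}L^sz_s$ is injective on $Z$. Set
\[
\gamma(z)=\big(\lambda(z),\lambda(X_1z),\dots,\lambda(X_gz)\big),\qquad
Y=\{(\gamma(z),\gamma(z')):z,z'\in Z\}.
\]
The set $Y$ is flat and has $L^{2q}$ points.

The maps in~\eqref{eq:basic} are functions of $z$, $z'$, $z+z'$ and $X_ez-z'$, respectively. The map~\eqref{eq:equation} is a function of the image of $(z,z')$ under the block matrix
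\[
\begin{pmatrix}\ell'(X)&-I\\ \ell''(X)&-\ell(X)\end{pmatrix}.
\]
One block row operation shows that this matrix has rank $q+\rank(\ell''(X)-\ell(X)\ell'(X))$.

So every access factors through a fixed rational linear map of rank at most $(1+\eps)q$. The image of such a map is determined by at most $(1+\eps)q$ of its coordinates, and each coordinate takes $O(L)$ values on $Z\times Z$. Hence $\nu(Y)=O(L^{(1+\eps)q})$, with a constant independent of $L$. Letting $L\to\infty$ gives $\theta\le(1+\eps)/2$.
\end{proof}

\subsection{Part 2 - Structure of near-optimal tiles}

Suppose that $\mathcal H(\Sigma)$ has $\theta=1/2$. By taking digit powers of nearly optimal sets, we obtain a sequence of integers $n\to\infty$ and flat sets $Y$ with
\[
\nu(Y)\le n\qquad\text{and}\qquad|Y|\ge n^{2-o(1)} .
\]
Along this sequence, we write $U\lesssim U'$ for $U\le n^{o(1)}U'$.

\begin{lemma}[Approximate group structure]\label{lem:structure}
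There are finite sets $P=-P\subset\Z^{1+g}$, containing $0$, with $|P|\gtrsim n$ and the following properties for every fixed $h\ge1$.
\begin{enumerate}
\item[(a)] Each integer is the coordinate $\gamma_0$ of $\lesssim1$ points $\gamma\in hP$.
\item[(b)] Every access $\psi$ satisfies $|\psi(hP\times hP)|\lesssim n$.
\item[(c)] For an access $\psi$ of the form~\eqref{eq:equation}, the set $\psi(hP\times hP)$ has $\lesssim1$ points with first coordinate $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(\gamma,\gamma')\in Y$ have at most $n$ first entries, $n$ second entries and $n$ sums.

\emph{First entries.} Delete the pairs whose first entry occurs in fewer than $|Y|/(2n)$ pairs. At least half of the pairs survive. Theorem~\ref{thm:bsg} gives a set $A$ of surviving first entries such that $|A|\gtrsim n$ and $P=A-A$ satisfies $|hP|\lesssim n$ for every fixed $h$. Keep only the pairs whose first entry is in $A$. There are at least $|A||Y|/(2n)\gtrsim n^2$ of them.

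\emph{Second entries.} Delete the rare second entries in the same way. Now $\gtrsim n^2$ pairs remain, and each remaining $\gamma'$ has a set of partners $A_{\gamma'}\subset A$ of size $\gtrsim n$. All the sets $\gamma'+A_{\gamma'}$ lie in the set of at most $n$ sums. So a maximal disjoint family of them has $\lesssim1$ members.

By maximality, each $\gamma'+A_{\gamma'}$ meets a member $\eta+A_\eta$ of the family, and then $\gamma'\in\eta+P$. Some $\eta$ thus accounts for $\gtrsim n^2$ pairs. We keep these pairs. The set $A$ also lies in a translate of $P$, and translations preserve flatness and $\nu$. We may therefore assume that
\[
Y\subset P\times P,\qquad Y\text{ is flat},\qquad|Y|\gtrsim n^2,\qquad\nu(Y)\le n .
\]

\emph{Property (a).} Let $P_0=\{\gamma_0:\gamma\in P\}$. Flatness gives $|P_0|^2\ge|Y|$, so $|P_0|\gtrsim n$. Apply Lemma~\ref{lem:count} to the sets $P$ and $hP$ and to the map $\gamma\mapsto\gamma_0$. Each fiber in $hP$ has at most $|(h+1)P|/|P_0|\lesssim1$ points.

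\emph{Property (b).} We have $\fib_\psi(Y)\ge|Y|/n\gtrsim n$. Lemma~\ref{lem:count}, applied to $hP\times hP$ and $Y$, gives $|\psi(hP\times hP)|\le|(h+1)P|^2/\fib_\psi(Y)\lesssim n$.

\emph{Property (c).} The first coordinate takes $|P_0|\gtrsim n$ values on $\psi(\{0\}\times P)$. The sum of this set and $\psi(hP\times hP)$ lies in $\psi((h+1)P\times(h+1)P)$, which has $\lesssim n$ points by (b). Apply Lemma~\ref{lem:count} to these two sets and to the first coordinate.
\end{proof}

\subsection{Part 3 - Transferring a contradiction}

By property (a), a point $\gamma\in hP$ is nearly determined by $\gamma_0$. We can think of $\gamma_e$ as the result of applying $x_e$ to $\gamma_0$. The next proof makes this precise for the finitely many products that occur in one derivation.

\begin{lemma}[Contradictions exclude tiles]\label{lem:sound}
If $\Sigma$ is contradictory, then $\mathcal H(\Sigma)$ has $\theta>1/2$.
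\end{lemma}
\begin{proof}
Suppose that $\theta=1/2$, and take $P$ from Lemma~\ref{lem:structure}. By assumption, $1$ is an integer combination of finitely many polynomials $u(\ell\ell'-\ell'')v$, where $u$ and $v$ are words in $x_1,\dots,x_g$. Let $M$ be the largest value of $|u|+|v|+2$ in this identity. Let $W$ be the set of all words of length at most $M$, including the empty word $1$. Neither $M$ nor $W$ depends on $n$.

\emph{There are many coherent families.} Call a family $(\gamma^u)_{u\in W}$ of points of $2P$ \emph{coherent} if
\[
\gamma^u_e=\gamma^{x_eu}_0\qquad\text{for every non-empty word }x_eu\in W .
\]
There are $\gtrsim n^{|W|}$ families with all their points in $P$. To each one, we associate its $|W|-1$ defects $\gamma^u_e-\gamma_0^{x_eu}$. A defect is a value of the access $\gamma_e-\gamma_0'$ on $P\times P$, so it takes $\lesssim n$ values by (b). Hence $\gtrsim n$ families have the same defects. Subtracting one of them from each of them gives $\gtrsim n$ coherent families.

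\emph{Small polynomials.} Let $f=\sum_uc_uu$ be a fixed integer polynomial of degree at most $M$. For a coherent family, set $\gamma^f=\sum_uc_u\gamma^u$. This point lies in $hP$, for some $h$ that depends only on $f$. Coherence and linearity give
\begin{equation}\label{eq:coherent}
\ell(\gamma^f)=\gamma_0^{\ell f}\qquad\text{for every linear combination }\ell,\text{ if }\deg f<M .
\end{equation}
Call $f$ \emph{small} if $\gamma_0^f$ takes $\lesssim1$ values over all coherent families. By (a), the whole vector $\gamma^f$ then takes $\lesssim1$ values. We use three facts.
\begin{enumerate}
\item A fixed integer combination of small polynomials is small, by linearity.
\item If $f$ is small and $\deg f<M$, then $x_ef$ is small. Indeed, $\gamma_0^{x_ef}=\gamma_e^f$.
\item For each equation and each word $v$ with $|v|\le M-2$, the polynomial $(\ell''-\ell\ell')v$ is small. To see this, evaluate the access~\eqref{eq:equation} at $(\gamma^v,\gamma^{\ell'v})$. By~\eqref{eq:coherent}, the result is
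\[
\big(\gamma_0^{\ell'v}-\gamma_0^{\ell'v},\ \gamma_0^{\ell''v}-\gamma_0^{\ell\ell'v}\big)=\big(0,\ \gamma_0^{(\ell''-\ell\ell')v}\big).
\]
By (c), it takes $\lesssim1$ values.
\end{enumerate}

\emph{There are few coherent families.} The three facts show that each polynomial $u(\ell\ell'-\ell'')v$ in the identity is small. So $1$ is small. By the second fact, every word of $W$ is then small, and each $\gamma^u$ takes $\lesssim1$ values. There are thus $\lesssim1$ coherent families, a contradiction.
\end{proof}

\subsection{Part 4 - Reduction from the word problem}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Kharlampovich~\cite{Kha} constructed a finitely presented solvable group $\Gamma$ whose word problem is undecidable. Given a word $\omega$ in its generators and their inverses, we build a system $\Sigma_\omega$.

It has two unknowns $s,\bar s$ for each generator $s$, and four more unknowns $y,z,y',z'$. Its equations are $s\bar s=\bar ss=1$ for each generator, $r=1$ for each defining relator $r$, and
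\begin{equation}\label{eq:omega}
y(\omega-1)z+y'(\omega-1)z'=1 .
\end{equation}
Here $\bar s$ stands for $s^{-1}$ in $r$ and $\omega$. We introduce a new unknown for each intermediate product, which puts all the equations in the form $\ell\ell'=\ell''$.

\emph{Case $\omega=1$ in $\Gamma$.} Then $\omega-1$ lies in the ideal generated by the equations. By~\eqref{eq:omega}, so does $1$. Lemma~\ref{lem:sound} gives $\tau<3/2$.

\emph{Case $\omega\ne1$ in $\Gamma$.} Solvable groups are amenable. So there is a sequence of finite sets $\Phi\subset\Gamma$, of sizes $q$, with $|s\Phi\setminus\Phi|=o(q)$ for each generator $s$. Represent $s$ by a permutation of $\Phi$ that agrees with left multiplication whenever the product stays in $\Phi$. Represent $\bar s$ by the inverse permutation. Any fixed word then acts by left multiplication on all but $o(q)$ points.

Pass to permutation matrices. For each relator $r$, the matrix $r-1$ has rank $o(q)$. The permutation $\omega$ has $o(q)$ fixed points, hence at most $q/2+o(q)$ cycles. So $\omega-1$ has rank at least $q/2-o(q)$.

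Any matrix of rank at most $\rank(\omega-1)$ can be written as $y(\omega-1)z$ with rational $y$ and $z$. We choose the two summands of~\eqref{eq:omega} to be projections onto two disjoint sets of $q/2-o(q)$ coordinates. This equation then holds up to rank $o(q)$. We give the intermediate unknowns their exact values. Thus $\Sigma_\omega$ is almost solvable, and Lemma~\ref{lem:complete} gives $\tau=3/2$.

The kernel $\mathcal H(\Sigma_\omega)$ is computable from $\omega$, and it has $\tau=3/2$ exactly when $\omega\ne1$. The words equal to $1$ form a recursively enumerable set that is undecidable, so its complement is not recursively enumerable.
\end{proof}

\section{Related work}
\label{sec:related}

\paragraph{I/O lower bounds and tilings} The division into segments goes back to Hong and Kung~\cite{HK}. Irony et al.~\cite{ITT} combined it with the Loomis-Whitney inequality, and Christ et al.~\cite{CDKSY} extended this to affine accesses. Matching tilings for nests without dependencies are given in~\cite{DR,DD}. Elango et al.~\cite{Elango} and Olivry et al.~\cite{IOLB} derive lower bounds automatically from the dependencies of a program.

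The closest work is~\cite{hourglass}. The hourglass pattern and the flatness argument of Lemma~\ref{lem:segment} come from that paper. It also treats hourglasses narrow enough to fit in fast memory, and kernels that update whole matrices in place, which we do not study here. Beaumont et al.~\cite{SYRK} gain a constant factor for symmetric kernels by using non-rectangular blocks. We know of no earlier polynomial separation between polyhedral and arbitrary schedules.

\paragraph{Sums and differences} Sum-difference exponents were introduced by Bourgain~\cite{Bou} and by Katz and Tao~\cite{KT99}. Green and Ruzsa~\cite{GR} relate them to unions of progressions, and Pohoata and Zakharov~\cite{PZ} study a higher-dimensional variant. Digit powers and coverings by random translates are standard in this area, and both appear in~\cite{GR}.

For $p=2$, the grid in the proof of Theorem~\ref{thm:gap} is essentially the example for slopes of large height in~\cite{Tao}. The use of the Balog-Szemer\'edi-Gowers theorem on nearly extremal sets follows~\cite{Bou,Tao}. Projection bounds under functional dependencies have also been studied for database queries~\cite{GLVV,GT}.

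\paragraph{Undecidability} Saouter and Quinton~\cite{SQ} showed that the existence of a valid schedule is undecidable for parametrized recurrence equations. Zhu et al.~\cite{Zhu} prove NP-hardness and \#P-hardness for the analysis of reuse in a given execution order. Our kernels always have a valid schedule, and the question concerns the best one.

K\"uhne and Yashfe~\cite{KY} used solvable groups with undecidable word problem, and their approximations in the rank metric, to show that almost multilinear matroids cannot be recognized. Yashfe~\cite{Yas} extended this to limits of entropy functions. We take this choice of undecidable problem from them. The encoding by array accesses and Lemmas~\ref{lem:structure} and~\ref{lem:sound} are specific to our setting.

\section{Conclusion}

For large loop bounds, the I/O complexity of an hourglass kernel is governed by its largest flat sets. When the subscripts are plain loop indices, these sets are boxes and the exponent is given by a linear program. For general affine subscripts, the best schedules need not be polyhedral, the exponent contains an open problem of additive combinatorics, and its exact value cannot be computed.

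A tool that always returns matching bounds must therefore restrict the programs it accepts. A compiler, on the other hand, can gain polynomial factors by allowing skews that depend on the digits of a loop index. Enumerating flat sets approximates $\tau$ from below. We leave open whether an algorithm can also approximate it from above.

\appendix

\section{Data movement upper bounds - skewed schedules}
\label{sec:upper}

\subsection{Schedule built from a flat set}
\label{sec:upper-general}

A flat set need not tile the iteration space. We cover the space by overlapping translates instead.

\begin{lemma}[Covering by translates]\label{lem:cover}
Let $\Delta\ge2$, $e\le d$ and $h\le\Delta^d$. Let $X_1,\dots,X_h\subset[\Delta]^e$ have at least $n\ge1$ points each. There is a set $T\subset\Z^e$, invariant under $\Delta\Z^e$ and of density $O(\log\Delta/n)$, such that $X_s+T=\Z^e$ for all $s$.
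\end{lemma}
\begin{proof}
Draw $\lceil(\Delta^e/n)\ln(2h\Delta^e)\rceil$ independent uniform residue classes modulo $\Delta$, and let $T$ be their union. One draw puts a given class in $X_s+T$ with probability at least $n/\Delta^e$. So that class is missed with probability at most $1/(2h\Delta^e)$. A union bound over the sets and the classes concludes.
\end{proof}

\begin{lemma}[From a flat set to a schedule]\label{lem:schedule}
Let $E\subset[\Delta]^d$ be flat and non-empty, with $2\le\Delta\le N$ and $(m+4)\|E\|\le S$. Then $Q=O\big(N^d\,\|E\|\log^3\Delta/|E|\big)$.
\end{lemma}
\begin{proof}
For $j\in\pi(E)$, let $f(j)$ be its unique time in $E$, and let $I_j=\{i:(f(j),j,i)\in E\}$. Group the columns according to $\lfloor\log_2|I_j|\rfloor$. One group $J$ and one integer $n$ satisfy $|I_j|\ge n$ for all $j\in J$, and $n|J|=\Omega(|E|/\log\Delta)$. We discard the columns of $E$ outside $J$.

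Lemma~\ref{lem:cover} gives two periodic sets. The first, $U\subset\Z^b$, has density $O(\log\Delta/|J|)$ and satisfies $J+U=\Z^b$. The second, $T\subset\Z^c$, has density $O(\log\Delta/n)$ and satisfies $I_j+T=\Z^c$ for all $j\in J$. We assign each column $j\in[N]^b$ to one $u\in U$ such that $j\in J+u$. The schedule is given in Figure~\ref{fig:schedule}, where all coordinates of $u$, $t$ and $v$ range between $-\Delta$ and $N$.

\begin{figure}[ht]
\begin{verbatim}
 for u in U:
   load w[j] for the columns j assigned to u
   for t in Z^a, in lexicographic order:
     for v in T:
       X = the terms of E+(t,u,v) that lie in [N]^d, belong to a
           column assigned to u, and have not been computed yet
       load the cells read by X
       compute each term of X and add it to the sum of its column
       discard the cells
     apply G in each column j assigned to u with f(j-u)+t in [N]^a
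   store w[j] for the columns j assigned to u
\end{verbatim}
\caption{The skewed schedule. At step $t$, column $j$ runs at time $f(j-u)+t$.}
\label{fig:schedule}
\end{figure}

\emph{Validity.} Translations preserve the lexicographic order, so each column visits its times in the right order. Since $I_{j-u}+T=\Z^c$, each reduction is complete when $G$ is applied.

\emph{Memory.} We keep $2|J|$ weights and running sums, at most $m\|E\|$ cells, and two temporary values. The total is at most $(m+4)\|E\|\le S$.

\emph{Cost.} Since $\Delta\le N$, the number of triples $(u,t,v)$ is
\[
O\Big(\frac{N^b\log\Delta}{|J|}\cdot N^a\cdot\frac{N^c\log\Delta}{n}\Big)=O\Big(\frac{N^d\log^3\Delta}{|E|}\Big).
\]
Each triple loads at most $m\|E\|$ cells. The weights add $2N^b$ transfers, which fit within the bound because $|E|\le\|E\|N^c$.
\end{proof}

\begin{proof}[Proof of the second claim of Theorem~\ref{thm:main}]
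Choose a flat set $E_0\subset[B]^d$ with $|E_0|\ge2$ and $|E_0|\ge\|E_0\|^{\tau-\eps/2}$. We may assume $\eps<1$. Let $t$ be the largest integer with $(m+4)\|E_0\|^t\le S$, and let $E=E_0^{\langle t\rangle}$. Then $|E|=\Omega(S^{\tau-\eps/2})$ and $\Delta=B^t\le S^C$, with constants that depend on $E_0$. For $N\ge S^C$, Lemma~\ref{lem:schedule} gives
\[
Q=O\big(N^d\,S^{1-\tau+\eps/2}\log^3S\big).
\]
This is at most $N^d/S^{\tau-1-\eps}$ once $S$ is large enough.
\end{proof}

\paragraph{Additional remark} For a row kernel, we can use the sets $Y^{\langle t\rangle}\times[L_t]$ from the proof of Lemma~\ref{lem:row}. All the $I_j$ then equal $[L_t]$, and we can take $T=L_t\Z$ in increasing order. The bound is the same, and each sum is accumulated in its original order.

\subsection{Best polyhedral schedule for polynomial kernels}
\label{sec:upper-poly}

\begin{proof}[Proof of the second claim of Theorem~\ref{thm:poly}]
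Write $R=\{r_0,\dots,r_{m-1}\}$, with indices taken modulo $m$. For $s\in[m]$, define
\[
v_s(z)=(z-r_s)(z-r_{s+1})\cdots(z-r_{s+p-2}).
\]
Each $v_s$ is monic of degree $p-1$. Each $r\in R$ is a root of exactly $p-1$ of these polynomials.

Let $L=\lfloor(S/(m+4))^{1/m}\rfloor$. We parametrize the indices by
\[
(k,j)=(t,L^mu)+\sum_{s<m}L^sy_sv_s,\qquad u\in\Z,\quad t\in\Z^{p-1},\quad y\in[L]^m .
\]
This is a bijection. Indeed, $j=L^mu+\sum_sL^sy_s$ determines $u$ and $y$, and then $k$ determines $t$.

We compute the terms in the lexicographic order of $(u,t,i,y)$, subject to $(k,j,i)\in[N]^d$. This is a polyhedral schedule of size $m+p+1$. Within a column, $u$ and $y$ are fixed and $k-t$ is constant, so the original order is preserved.

For each $u$, we keep the $L^m$ weights and running sums in fast memory. Once $(u,t,i)$ is fixed, the row $x(r)$ depends only on the $m-p+1$ digits $y_s$ with $v_s(r)\ne0$. So one step loads at most $mL^{m-p+1}$ cells, and everything fits in $(m+4)L^m\le S$ words.

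Since $L^m\le N$, there are $O(N/L^m)$ values of $u$, $O(N^{p-1})$ values of $t$ and $N$ values of $i$. Including the $2N$ transfers of weights, the cost is
\[
O\big(N^{p+1}L^{-m}L^{m-p+1}\big)=O\big(N^d/L^{p-1}\big)=O\big(N^d/S^\beta\big).\qedhere
\]
\end{proof}

\end{document}
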